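\documentclass[english,twoside]{article}
\usepackage{babel}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amsfonts,amssymb}
\usepackage{hyperref}

\title{Stability and instability in multidimensional scalar balance laws:\\
curved fronts and bounded perturbations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Remark}[Theorem]{Remark}

\newcommand{\eps}{\varepsilon}
\newcommand{\uU}{{\underline U}}
\newcommand{\uu}{{\underline u}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\cB}{{\mathcal B}}
\newcommand{\cC}{{\mathcal C}}
\newcommand{\cG}{{\mathcal G}}
\newcommand{\cK}{{\mathcal K}}
\newcommand{\cR}{{\mathcal R}}
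\newcommand{\pd}{\partial}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\fpar}{f_{\shortparallel}}
\newcommand{\fperp}{f_{\perp}}
\newcommand{\Apar}{A_{\shortparallel}}
\newcommand{\Spar}{S_{\shortparallel}}
\newcommand{\eqdef}{\stackrel{\rm def}{=}}
\newcommand{\Norm}[1]{\lVert #1\rVert}
\newcommand{\Jp}{(J$^+$)}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\sign}{sgn}
\DeclareMathOperator{\dist}{dist}

\begin{document}
\maketitle

\begin{abstract}
We study the nonlinear stability of non-degenerate plane waves of scalar balance laws in any dimension, with no genericity or convexity assumption and with any number of shocks. We give a necessary and sufficient condition for stability under perturbations that are merely bounded. For piecewise smooth perturbations we give such a condition in dimension one and, outside a doubly degenerate case, in higher dimension. Under strict sign conditions solutions converge exponentially fast to curved waves that are determined by the characteristic level sets of the data. For generic equations this confirms a prediction of Duch\^ene and Rodrigues. For other equations the limit need not be a traveling wave, and periodic waves may be stable. The convergence extends to rough data and, for continuous fronts, to large data.
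\end{abstract}

\tableofcontents

\section*{Introduction}

This paper is concerned with the large-time behavior of entropy solutions to
\begin{equation}\label{eq-u}
\pd_t u+\Div\big(f(u)\big)=g(u),\qquad u:\RR_+\times\RR^N\to\RR\,,
\end{equation}
near plane traveling waves, in any dimension $N\geq1$.

When $N=1$ and $f$ is strictly convex, much has been known since the nineties. Periodic data, and data that are constant near $\pm\infty$, generate solutions that approach traveling waves or sequences of them~\cite{FanHale,Lyberopoulos,MasciaSinestrari}. The stability of these waves is studied in~\cite{Mascia97,Sinestrari}, and the discontinuous ones that oscillate about a zero of $g$ are unstable. For non-convex fluxes, Riemann data are treated in~\cite{Mascia00}. The closest work to ours is that of Duch\^ene and Rodrigues~\cite{DR2}, which builds on their analysis of constant states and Riemann shocks~\cite{DR1}. They identified three mechanisms of instability, located at infinity, at characteristic points and at shocks. Their main theorem\footnote{Statements of~\cite{DR2} are numbered as in its arXiv version of June 2020.}~\cite[Theorem~3.2]{DR2} asserts that, for generic $(f,g)$, a non-degenerate wave is stable exactly when it triggers none of the three, and lists the five resulting classes of waves.

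Later work has turned to weighted topologies~\cite{GR}, to vanishing viscosity~\cite{BR} and to systems~\cite{FR}. As far as we know, three restrictions of the classification have remained.
\begin{itemize}
\item It is one-dimensional. When $N\geq2$, waves with a characteristic point are handled only under perturbations supported away from the characteristic hyperplane~\cite[Theorem~4.19]{DR2}. The authors expect general perturbations to lead to genuinely multidimensional waves, and leave this open.
\item It requires $(f,g)$ to be generic. Otherwise stability is known only for finitely many shocks, all obeying a strict sign condition~\cite[Theorem~5.11]{DR2}.
\item Perturbations must be small in a piecewise $W^{1,\infty}$ norm.
\end{itemize}

Our purpose is to lift these restrictions. The answer involves the following conditions on a non-degenerate wave with profile $\uU$, which are made precise in Section~\ref{S.prelim}:
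\begin{itemize}
\item[(E)] $g'<0$ at endstates;
\item[(C)] $g'>0$ at characteristic values;
\item[(J)] each shock is trapped, in the sense that arbitrarily close to it, on both sides, there are positions from which the Rankine-Hugoniot condition sends it back (Riemann shocks are exempt).
\end{itemize}
The strict sign condition $[g(\uU)]/[\uU]<0$ of~\cite{DR2}, which we call \Jp, implies (J). Theorem~\ref{T.classification} states that, in any dimension and for any $(f,g)$, a wave is stable under bounded perturbations if and only if (E) and (J) hold. It also states that in dimension one a wave is stable under piecewise smooth perturbations if and only if (E), (C) and (J) hold. In higher dimension (E), (C) and \Jp{} are sufficient, and they are necessary outside a doubly degenerate case. In particular the list of~\cite{DR2} is valid in every dimension. Beyond generic equations the picture changes: there are stable periodic waves, there are unstable waves that meet none of the three instability criteria, and there are waves that are stable when $N=1$ but not when $N=2$.

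We also determine the asymptotic states. Near a characteristic value $a$, the level set $\{u=a\}$ of a smooth solution moves rigidly with velocity $f'(a)$, and all other values flow away from it. The solution therefore forgets its datum, except for these level sets. Each of them emits an explicit curved front, and between two such fronts there is exactly one nearby shock surface defined for all times. Theorem~\ref{T.regular} proves exponential convergence to the resulting pattern. This pattern is a traveling wave when all the vectors $f'(a)$ agree, as is the case for stable waves of generic equations. This is the behavior predicted in~\cite{DR2}. When the vectors differ, the prediction fails (Proposition~\ref{P.no}).

Smoothness of the data plays no part in this scenario. Theorem~\ref{T.bounded} gives convergence to the same limits for bounded perturbations, as soon as the regions where the datum is above and below $a$ are separated by a Lipschitz graph of small slope. For continuous fronts neither the perturbation nor the slope has to be small (Theorem~\ref{T.large}). One would like to drop the separation assumption altogether. We prove that this is possible when $N=1$ (Theorem~\ref{T.bounded}) and impossible when $N\geq2$ (Proposition~\ref{P.no}).

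Instead of the resolvent estimates of~\cite{DR1,DR2}, we use characteristics and the comparison principle of Kru\v zkov~\cite{Kruzhkov}. From~\cite{DR1,DR2} we borrow the idea of extending each smooth piece, evolving it and gluing the results, and the transverse shift $P$ of Section~\ref{S.fronts}. Shock surfaces are obtained by Hadamard's graph transform, see~\cite[Section~6.2]{KH}. Our barriers are discontinuous relatives of those of Fife and McLeod~\cite{FM}. The treatment of arbitrary one-dimensional data near a characteristic point adapts the use of Dafermos' generalized characteristics~\cite{Dafermos77} made in~\cite{FanHale,Lyberopoulos,MasciaSinestrari}.

Some questions remain open. We do not decide stability under piecewise smooth perturbations when $N\geq2$ and some trapped shock has both $[g(\uU)]=0$ and a stationary transverse velocity. For rough data we prove convergence, as opposed to stability, only for waves that satisfy (E), (C), \Jp{} and have a characteristic point. Our multidimensional counterexample is not localized in the transverse variables, and we do not know whether localization restores convergence. Finally, as in~\cite{DR2}, degenerate waves are not considered.

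Section~\ref{S.prelim} contains definitions and comparison tools, Section~\ref{S.instab} the instability results and Section~\ref{S.class} the classification. Continuous fronts are studied in Section~\ref{S.fronts} and general stable waves in Section~\ref{S.general}.

\section{Preliminaries on plane waves}\label{S.prelim}

We write $x=(\xi,y)\in\RR\times\RR^{N-1}$ and $f=(\fpar,\fperp)$, and assume $f\in\cC^3$, $g\in\cC^2$. Only bounded sets of values matter, so we also assume that $f'$ and $g$ are bounded in $\cC^2$. Entropy solutions are then global and continuous in time with values in $L^1_{\rm loc}$. Subtracting $\sigma u$ from $\fpar$ brings a wave of speed $\sigma$ to rest, hence we only consider stationary profiles $\uU(\xi)$. We denote by $G_t$ the flow of $\dot w=g(w)$, and set
\[
S(v,w)=(\Spar,S_\perp)(v,w)\eqdef\int_0^1f'(v+\tau(w-v))\,\dd\tau\,.
\]

\subsection{Structure of profiles}

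The following is the class of waves of~\cite[Definition~1.3]{DR2}.

\begin{Definition}
A \emph{non-degenerate wave} is a bounded function $\uU$ that is $\cC^1$ outside a closed discrete set $D\subset\RR$ and satisfies the following.
\begin{enumerate}
\item On $\RR\setminus D$, $\fpar'(\uU)\uU'=g(\uU)$. At each \emph{characteristic point}, that is, each point where $\fpar'(\uU)=0$, the \emph{characteristic value} $a$ taken by $\uU$ satisfies $\fpar''(a)g'(a)\neq0$.
\item At each $d\in D$ the limits $u_l=\uU(d^-)$ and $u_r=\uU(d^+)$ satisfy $\fpar(u_l)=\fpar(u_r)$, $\fpar'(u_l)>0>\fpar'(u_r)$, and $(u_r-u_l)(\fpar(v)-\fpar(u_l))>0$ for $v$ strictly between $u_l$ and $u_r$.
\item Each \emph{endstate} $\uu_\infty$, that is, each limit of $\uU$ at infinity along an unbounded component of $\RR\setminus D$, satisfies $\fpar'(\uu_\infty)g'(\uu_\infty)\neq0$.
\end{enumerate}
\end{Definition}

From now on $\uU$ is such a wave, and $(I_j)_j$ are the components of $\RR\setminus D$. We recall from~\cite[Section~1.1]{DR2} that $g$ vanishes at characteristic values and at endstates. On $I_j$ one has $\uU'=F(\uU)$, where $F=g/\fpar'$ extends as a $\cC^1$ function across characteristic values. So either $\uU$ is constant on $I_j$, or $\uU'$ does not vanish there. Solving this equation we continue $\uU_{|I_j}$ to a function $\uU_j$ defined near the closure of an open interval $\widetilde I_j\supset\overline{I_j}$, without creating characteristic points. We set $\Sigma_j\eqdef\widetilde I_j\times\RR^{N-1}$.

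For $d\in D$, let $\uU_l$ and $\uU_r$ be the continuations of the pieces on the left and on the right of $d$, and define near $d$
\[
(s_d,s_d^\perp)(\xi)\eqdef S(\uU_l(\xi),\uU_r(\xi))\,.
\]
Thus $s_d(\xi)$ is the speed the shock would have if it were located at $\xi$. Since $(\fpar(\uU_j))'=g(\uU_j)$,
\[
s_d(d)=0\,,\qquad s_d'(d)=\frac{[g(\uU)]_d}{[\uU]_d}\,,
\]
where $[\,\cdot\,]_d$ is the right limit minus the left limit. We call $\uU$ a \emph{Riemann shock} if it has one jump and is constant on both sides. A jump of any other wave is \emph{marginal} if $s_d'(d)=0$. Our conditions are:
\begin{itemize}
\item[(E)] $g'(\uu_\infty)<0$ for each endstate $\uu_\infty$.
\item[(C)] $g'(a)>0$ for each characteristic value $a$.
\item[(J)] Either $\uU$ is a Riemann shock or, for each $d\in D$, $s_d$ takes positive values arbitrarily close to $d$ on its left and negative values arbitrarily close to $d$ on its right.
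\item[\Jp] Either $\uU$ is a Riemann shock or $s_d'(d)<0$ for each $d\in D$.
\end{itemize}

The function $\fpar'(\uU_j)$ is negative at a finite left end of $I_j$ and positive at a finite right end. In particular constant pieces are unbounded. Under (E) the same signs hold near the infinite ends of non-constant pieces, since $F'(\uu_\infty)=g'(\uu_\infty)/\fpar'(\uu_\infty)$. At a characteristic point the derivative of $\fpar'(\uU_j)$ is $g'(a)$. Hence, under (E) and (C), \emph{each non-constant piece has exactly one characteristic point}. We denote it by $\xi_j$, and set $a_j\eqdef\uU(\xi_j)$ and $\omega_j\eqdef\fperp'(a_j)$.

\subsection{Notions of stability}

Since $D$ may be infinite and we assume no uniformity, smallness is measured piece by piece. A \emph{gauge} is a family $\eps=(\eps_j)_j$ of positive numbers. We always take $\eps_j\leq1$ small compared with the length of $I_j$ and with the distance from $I_j$ to $\RR\setminus\widetilde I_j$.

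\begin{Definition}
\begin{enumerate}
\item Let $v\in L^\infty(\RR^N)$ and let $w$ have one-sided limits in $\xi$. We denote by $\dd_j(v,w)$ the infimum of the $\eta>0$ such that, for almost every $(\xi,y)\in I_j\times\RR^{N-1}$,
\[
\inf_{|\xi'-\xi|\leq\eta}w(\xi',y)-\eta\ \leq\ v(\xi,y)\ \leq\ \sup_{|\xi'-\xi|\leq\eta}w(\xi',y)+\eta\,.
\]
The set $\cB_\eps$ consists of the $v\in L^\infty(\RR^N)$ such that $\dd_j(v,\uU)\leq\eps_j$ for all $j$.
\item The set $\cR_\eps$ consists of the functions made of pieces $v_j\in BUC^1(\Sigma_j)$ separated by graphs $\{\xi=\phi_d(y)\}$, $\phi_d\in BUC^1(\RR^{N-1})$, such that for all $j$ and all $d\in\pd I_j$
\[
\Norm{v_j-\uU_j}_{W^{1,\infty}(\Sigma_j)}\leq\eps_j\,,\qquad \Norm{\phi_d-d}_{W^{1,\infty}}\leq\eps_j\,.
\]
\item The wave is \emph{$\cB$-stable} if for each gauge $\eps$ there is a gauge $\delta$ such that entropy solutions starting in $\cB_\delta$ stay in $\cB_\eps$ for all $t\geq0$. \emph{$\cR$-stability} is defined in the same way.
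\end{enumerate}
\end{Definition}

Here $BUC^1$ is the space of functions that are bounded and uniformly continuous together with their gradient, and the $W^{1,\infty}$ norm is the larger of the two sup norms. The quantity $\dd_j$ is a uniform distance that allows shocks to move slightly. When $N=1$ and $D$ is finite, the piecewise smooth data of~\cite[Section~5]{DR2} belong after a translation to some $\cR_\delta$, and $\cR$-stability implies the space-modulated stability used there.

\begin{Remark}\label{R.uniform}
All thresholds and constants attached below to an index $j$ or to a jump $d$ depend only on $(f,g)$ and on the shape of $\uU$ on finitely many neighboring components. Hence, when $D$ is finite or $\uU$ is periodic, our stability results hold with gauges and constants independent of $j$.
\end{Remark}

\subsection{Comparison principles}

A function $V$ that is bounded on bounded time intervals and continuous in time with values in $L^1_{\rm loc}$ is a \emph{supersolution} if, for all $v\in\RR$,
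\begin{equation}\label{eq-super}
\pd_t(v-V)_++\Div\big(\one_{V<v}(f(v)-f(V))\big)+\one_{V<v}\,g(V)\leq0
\end{equation}
in the sense of distributions. Subsolutions are defined symmetrically, and entropy solutions are both. For Lipschitz functions, \eqref{eq-super} follows from $\pd_tV+\Div f(V)\geq g(V)$ almost everywhere. In particular, \emph{the minimum and the maximum of two Lipschitz solutions are entropy solutions}.

\begin{Lemma}\label{L.comparison}
Let $I$ be an open interval. Let $u$ be a subsolution and $V$ a supersolution on $\RR_+\times I\times\RR^{N-1}$, with $u\leq V$ at $t=0$. Assume that each finite end of $I$ has a neighborhood in which one of the following holds for all $(t,y)$: either $u\leq V$, or $u$ and $V$ take values in an interval on which $\fpar'\geq0$ (for a right end), $\fpar'\leq0$ (for a left end). Then $u\leq V$.
\end{Lemma}

\begin{proof}
The doubling of variables of~\cite{Kruzhkov} gives
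\[
\pd_t(u-V)_++\Div\big(\one_{u>V}(f(u)-f(V))\big)\leq C(u-V)_+\,.
\]
Test against $\chi(\xi)e^{-|x|}$, where $\chi$ increases from $0$ to $1$ near a finite left end, decreases from $1$ to $0$ near a finite right end, and equals $1$ elsewhere. By assumption $\chi'\one_{u>V}(\fpar(u)-\fpar(V))\leq0$, and the Gr\"onwall lemma concludes.
\end{proof}

Let $V_l$, $V_r$ and $\phi$ be Lipschitz, and let $V$ equal $V_l$ for $\xi<\phi(t,y)$ and $V_r$ for $\xi>\phi(t,y)$. At almost every point of the interface set $H(v)\eqdef\fpar(v)-\fperp(v)\cdot\nabla\phi-v\,\pd_t\phi$, so that
\begin{equation}\label{eq-H}
H(V_r)-H(V_l)=(V_r-V_l)\big(\Spar(V_l,V_r)-S_\perp(V_l,V_r)\cdot\nabla\phi-\pd_t\phi\big)\,.
\end{equation}

\begin{Lemma}\label{L.glue}
\begin{enumerate}
\item If $V_l$ and $V_r$ are subsolutions and, on the interface, $V_l<V_r$ and $H$ is non-increasing on $[V_l,V_r]$, then $V$ is a subsolution.
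\item For each $d\in D$ there is $\nu>0$ with the following property. Assume that on the interface $|V_l-\uU(d^-)|$, $|V_r-\uU(d^+)|$ and $|\nabla_{t,y}\phi|$ are at most $\nu$. If $V_l$, $V_r$ are supersolutions and $H(V_r)\geq H(V_l)$, then $V$ is a supersolution. If they are subsolutions and $H(V_r)\leq H(V_l)$, then $V$ is a subsolution.
\end{enumerate}
\end{Lemma}

\begin{proof}
In the inequality defining subsolutions the interface carries the density $\one_{V_r>v}(H(V_r)-H(v))-\one_{V_l>v}(H(V_l)-H(v))$. This proves the first point.

In~\eqref{eq-super} the density is $0$ if $v$ lies below both traces, and $H(V_l)-H(V_r)\leq0$ if $v$ lies above both. It is $H(V_l)-H(v)$ if $V_l<v\leq V_r$, and $H(v)-H(V_r)$ if $V_r<v\leq V_l$. For small $\nu$, $H$ is $\cC^1$-close to $\fpar$. So it increases on a fixed neighborhood of $\uU(d^-)$ and decreases on a fixed neighborhood of $\uU(d^+)$. Together with $H(V_r)\geq H(V_l)$, this shows that the density is non-positive for $v$ in these neighborhoods. For the remaining $v$ it is negative, by the strict Oleinik condition. The case of subsolutions follows by changing $u$ into $-u$.
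\end{proof}

\section{Instability mechanisms}\label{S.instab}

\subsection{Instabilities at infinity and at characteristic points}

These two mechanisms are those of~\cite[Propositions~2.2 and~2.4]{DR2}.

\begin{Proposition}\label{P.EC}
If \emph{(E)} fails, the wave is neither $\cB$-stable nor $\cR$-stable. If \emph{(C)} fails, it is not $\cR$-stable.
\end{Proposition}

\begin{proof}
Let $g'(\uu_\infty)>0$, say at $+\infty$. Modify $\uU$ smoothly for $\xi>R$ so that it equals $\uu_\infty+\eta$ for $\xi>R+1$. The perturbation is arbitrarily small in $W^{1,\infty}$ if $R$ is large and $\eta>0$ is small. By finite speed of propagation the solution equals $G_t(\uu_\infty+\eta)$ for large $\xi$, and this leaves a fixed neighborhood of $\uu_\infty$.

If $g'(a)<0$ at a characteristic value, then by~\cite[Proposition~2.4]{DR2} there are arbitrarily small smooth compactly supported perturbations, depending on $\xi$ only, for which $\pd_\xi u$ blows up in finite time near the characteristic point.
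\end{proof}

\subsection{Instabilities of shock positions}

Displacing the shock alone does not detect all failures of (J), since $s_d$ may vanish on an interval. We translate a neighboring piece instead.

\begin{Proposition}\label{P.J}
If \emph{(J)} fails, the wave is neither $\cB$-stable nor $\cR$-stable.
\end{Proposition}

\begin{proof}
There are $d\in D$ and a small $r>0$ such that $s_d\geq0$ on $[d,d+r]$ or $s_d\leq0$ on $[d-r,d]$. The two cases are symmetric and we treat the first one. Since $\uU$ is not a Riemann shock, one of the pieces adjacent to $d$, say $\uU_j$, is not constant. Then $(\fpar(\uU_j))'=\fpar'(\uU_j)\uU_j'$ does not vanish near $d$. Replace $\uU_j$ with $\uU_j(\cdot+\eta)$, where $\eta\neq0$ is arbitrarily small. For one of the two signs of $\eta$, the new Rankine-Hugoniot speed is positive on $[d,d+r]$.

Keep all pieces stationary, and let the one or two shocks at the ends of $I_j$ move according to the Rankine-Hugoniot condition. By Lemma~\ref{L.glue} this is the entropy solution until one of these shocks has moved by $r$. This happens in finite time, and $r$ does not depend on $\eta$.
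\end{proof}

At that time a trace of the solution at the shock has changed by a fixed amount. So no resynchronization of positions can hide this instability.

\subsection{Transverse instabilities}

\begin{Proposition}\label{P.transverse}
If $N\geq2$ and $(s_d^\perp)'(d)\neq0$ at a marginal jump $d$, the wave is not $\cR$-stable.
\end{Proposition}

\begin{proof}
Keep the pieces $\uU_j$ and replace the hyperplane $\{\xi=d\}$ by the graph of the classical solution to
\[
\pd_t\phi+s_d^\perp(\phi)\cdot\nabla\phi=s_d(\phi)\,.
\]
As long as $\Norm{\phi-d}_{W^{1,\infty}}$ stays below a fixed threshold, $\phi$ persists and, by Lemma~\ref{L.glue}, we obtain the entropy solution. Set $p=(s_d^\perp)'(d)\cdot\nabla\phi$. Choose $\phi(0,\cdot)-d$ smooth, compactly supported and arbitrarily small, with $\phi(0,0)=d$ and $p(0,0)<0$. Along the characteristic issued from $y=0$ we have $\phi=d$ and $\dot p=-p^2$. Hence the threshold is reached in finite time.
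\end{proof}

\section{Classification of plane waves}\label{S.class}

\begin{Theorem}\label{T.classification}
Let $\uU$ be a non-degenerate wave.
\begin{enumerate}
\item For any $N\geq1$, $\uU$ is $\cB$-stable if and only if \emph{(E)} and \emph{(J)} hold.
\item For $N=1$, $\uU$ is $\cR$-stable if and only if \emph{(E)}, \emph{(C)} and \emph{(J)} hold. In this case each solution starting in a small enough $\cR_\delta$ converges to a nearby traveling wave: its pieces converge exponentially fast in $W^{1,\infty}$ and its shock positions converge.
\item For $N\geq2$, $\uU$ is $\cR$-stable if \emph{(E)}, \emph{(C)} and \emph{\Jp} hold. The converse is true provided that $(s_d^\perp)'(d)\neq0$ at each marginal jump.
\end{enumerate}
\end{Theorem}

\begin{proof}
All necessity statements follow from Section~\ref{S.instab}. The $\cR$-stability statements are proved in Section~\ref{S.regular}. Here we assume (E) and (J) and prove $\cB$-stability. Fix a gauge $\eps$. We build a supersolution $V$ that stays in $\cB_\eps$ and initially lies above all elements of some $\cB_\delta$. A subsolution is obtained by changing $u$ into $-u$, and Lemma~\ref{L.comparison} with $I=\RR$ then concludes.

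\emph{Pieces.} For each $j$ and each small $\eta>0$ there is a stationary supersolution $V_j$ on $\widetilde I_j$ such that
\begin{equation}\label{eq-Vj}
\uU_j+c_j\eta\leq V_j\leq\uU_j+C_j\eta\,,\qquad c_j>0\,.
\end{equation}
If $\uU_j$ is constant, take $V_j=\uU_j+\eta$ and use (E). Otherwise the translate $T\eqdef\uU_j(\cdot+\eta\sign\uU_j')$ is a solution and satisfies~\eqref{eq-Vj} on bounded sets. If $I_j$ extends to $+\infty$, take $V_j=T+\eta\chi$, where $\chi$ increases from $0$ to $1$ on $[R,R+1]$. For $R$ large and $\xi\geq R$ we have $\fpar'(V_j)>0$, and $g'\leq-c<0$ between $T$ and $V_j$. Hence
\[
\fpar'(V_j)V_j'-g(V_j)\geq\eta\chi'\fpar'(V_j)+\eta\chi\,(c-C|T'|)\geq0\,.
\]
The same correction is made at $-\infty$ if needed.

\emph{Jumps.} Assume that $\uU$ is not a Riemann shock. Call \emph{lower side} of $d$ the side on which $\uU$ is smaller. By (J) we may pick $x_d$ on the lower side of $d$, as close to $d$ as we wish, such that
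\[
\fpar(\uU_r(x_d))-\fpar(\uU_l(x_d))=(\uU_r-\uU_l)(x_d)\,s_d(x_d)>0\,.
\]
Then pick each $\eta=\eta_j$ so small that this inequality persists for the $V_j$ at the ends of $I_j$. Glue the $V_j$ at the points $x_d$. By Lemma~\ref{L.glue} we get a stationary supersolution $V$. It belongs to $\cB_\eps$ if the $|x_d-d|$ and the $\eta_j$ are small enough. In a neighborhood of each $d$, $V$ is given by the upper one of the two pieces. Together with~\eqref{eq-Vj}, this shows that $V$ lies above all elements of $\cB_\delta$ for a small enough gauge $\delta$.

For a Riemann shock, add $\eta e^{-\theta t}$ to both states, with $\theta>0$ smaller than both values of $-g'$. Place the jump at $d-\eta\,\big(1+L(1-e^{-\theta t})\big)\sign[\uU]_d$. Since $|\Spar(V_l,V_r)|\leq C\eta e^{-\theta t}$, \eqref{eq-H} is non-negative for $L$ large, and we conclude in the same way.
\end{proof}

The generic condition of~\cite[Assumption~3.1]{DR2} is that $\fpar'$ be injective on $\{g=0,\ g'\geq0\}$.

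\begin{Corollary}
If $\fpar'$ is injective on $\{g=0,\ g'\geq0\}$ then, in every dimension, the $\cR$-stable waves are exactly those listed in~\cite[Theorem~3.2]{DR2}.
\end{Corollary}

\begin{proof}
The listed waves satisfy (E), (C) and \Jp. By the proof of that theorem, any other wave violates (E) or (C) or has a jump with $s_d'(d)>0$.
\end{proof}

\begin{Remark}[Examples]\label{R.example}
On $[-3,3]$ let
\[
\fpar(u)=u-\tfrac13u^3\,,\qquad g(u)=u(u^2-1)(4-u^2)\,,\qquad\text{so that}\quad F(u)=-u(4-u^2)\,.
\]
The characteristic values are $\pm1$, and $g'(\pm1)=6$. For $\alpha\in(0,1)$ define $\beta\in(\sqrt3,2)$ by $\alpha^2-\alpha\beta+\beta^2=3$. The jumps from $-\alpha$ to $\beta$ and from $\alpha$ to $-\beta$ are non-degenerate, and a direct computation gives
\[
\frac{[g(\uU)]}{[\uU]}=(\alpha\beta-1)(\alpha\beta-2)\,,
\]
where $\alpha\beta$ ranges over $(0,2)$.
\begin{enumerate}
\item Consider the periodic profile that increases from $-\beta$ to $-\alpha$, jumps to $\beta$, decreases to $\alpha$ and jumps back to $-\beta$. For $\alpha\beta>1$ it satisfies (C) and \Jp. It is thus a \emph{stable periodic wave}, in both senses and in every dimension.
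\item Consider the profile that increases from $-2$ to $-\alpha$, jumps to $\beta$ and decreases to $0$. It satisfies (E) and (C). For $\alpha\beta=1$ its jump is marginal, so it meets none of the instability criteria of~\cite{DR2}. But then $\alpha^2+\beta^2=4$, $F(\beta)=-\alpha$, $F(-\alpha)=\beta$ and $g'(u)=1-5u^2$ at both traces, whence $s_d''(d)=4$. Thus (J) fails and the wave is unstable.
\item In the latter example, redefine $\uU_r$ near $d$ by $\fpar(\uU_r)=\fpar(\uU_l)-(\xi-d)^3$. This amounts to changing $g$ near $\beta$ while keeping it positive. Now (J) holds and the wave is $\cR$-stable for $N=1$. For $N=2$ and $\fperp(u)=u^2$ we have $(s_d^\perp)'(d)=\beta-\alpha\neq0$, and the wave is not $\cR$-stable.
\end{enumerate}
\end{Remark}

\section{Stable continuous fronts}\label{S.fronts}

In this section $D=\emptyset$, $\uU$ is not constant, and (E) and (C) hold. The characteristic point is $0$, the endstates are $\uu_{\pm\infty}$, and
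\[
a\eqdef\uU(0)\,,\quad\omega\eqdef\fperp'(a)\,,\quad\gamma\eqdef g'(a)\,,\quad\kappa\eqdef\min\{\gamma,-g'(\uu_{-\infty}),-g'(\uu_{+\infty})\}\,.
\]
In proofs we assume $\uU'>0$ and $\omega=0$, as we may by changing $u$ into $-u$ and $y$ into $y-\omega t$. Note that $|\uU''|\leq C|\uU'|$, so that the values of $\uU'$ at points a bounded distance apart are comparable.

\subsection{Curved fronts}

Set
\[
b\eqdef\fpar'(\uU)\,,\qquad P(\zeta)\eqdef\int_0^\zeta\frac{\fperp'(\uU)-\omega}{\fpar'(\uU)}\,,\qquad e\eqdef(1,P')\,.
\]
The function $e$ is bounded and Lipschitz, $b'(0)=\gamma$, and $b(\zeta)$ has the sign of $\zeta$ and is comparable in size to $\min\{1,|\zeta|\}$. Consider a characteristic, $\dot x=f'(u)$, $\dot u=g(u)$, and write $u=\uU(\zeta)$ along it. Then
\begin{equation}\label{eq-char}
\dot\zeta=b(\zeta)\,,\qquad\text{and}\qquad\xi-\zeta\ \text{ and }\ y-\omega t-P(\zeta)\ \text{ are constant.}
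\end{equation}

\begin{Lemma}\label{L.curved}
Let $\Gamma:\RR^{N-1}\to\RR$ be Lipschitz and set $n\eqdef(1,-\nabla\Gamma)$. Assume that $e(\zeta)\cdot n(y)\geq c>0$ for all $\zeta$ and almost all $y$. Then
\begin{equation}\label{eq-W}
W^\Gamma(t,x)\eqdef\uU(\zeta)\,,\qquad\text{where}\quad\xi=\zeta+\Gamma\big(y-\omega t-P(\zeta)\big)\,,
\end{equation}
defines a Lipschitz traveling wave of~\eqref{eq-u} with velocity $(0,\omega)$, which equals $a$ exactly on $\{\xi=\Gamma(y-\omega t)\}$. Moreover $\Norm{W^\Gamma-W^{\widetilde\Gamma}}_{L^\infty}\leq C\Norm{\Gamma-\widetilde\Gamma}_{L^\infty}$ for any two such graphs and, if $\Norm{\Gamma}_{W^{1,\infty}}$ is small,
\begin{equation}\label{eq-WU}
|W^\Gamma-\uU|+|\nabla(W^\Gamma-\uU)|\leq C\Norm{\Gamma}_{W^{1,\infty}}|\uU'(\xi)|\,.
\end{equation}
\end{Lemma}

\begin{proof}
If $\Gamma$ is $\cC^1$, the derivative of $\zeta\mapsto\zeta+\Gamma(y-P(\zeta))$ is $e\cdot n\geq c$. In general, mollifying $\Gamma$ shows that the difference quotients of this map are at least $c$. Hence $\zeta$ is well defined, and Lipschitz in $x$ and with respect to $\Gamma\in L^\infty$. Furthermore $|\zeta-\xi|\leq\Norm{\Gamma}_{L^\infty}$ and, almost everywhere,
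\begin{equation}\label{eq-gradzeta}
\nabla\zeta=\frac{n}{e(\zeta)\cdot n}\,,\qquad n=n(y-P(\zeta))\,.
\end{equation}
This gives the estimates. By~\eqref{eq-char} the graph of $W^\Gamma$ is a union of characteristics, so $W^\Gamma$ solves~\eqref{eq-u} wherever it is differentiable.
\end{proof}

\subsection{Stability under smooth perturbations}

\begin{Proposition}\label{P.front}
There are $\eps_0>0$ and $C$ such that the following holds whenever $v_0\in BUC^1(\RR^N)$ and $\eps\eqdef\Norm{v_0-\uU}_{W^{1,\infty}}\leq\eps_0$. The set $\{v_0=a\}$ is the graph of some $\Gamma\in BUC^1$ with $\Norm{\Gamma}_{W^{1,\infty}}\leq C\eps$. The solution $v$ with datum $v_0$ is $\cC^1$, the functions $\nabla v(t)$, $t\geq0$, are uniformly equicontinuous, and
\[
\Norm{v(t)-\uU}_{W^{1,\infty}}\leq C\eps\,,\qquad\Norm{v(t)-W^\Gamma(t)}_{L^\infty}\leq C\eps e^{-\kappa t}\,.
\]
Moreover $\Norm{\nabla(v-W^\Gamma)(t)}_{L^\infty}$ tends to $0$, and it is at most $C\eps e^{-\kappa t}$ if $N=1$.

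If instead $\uU$ is a constant with $\kappa\eqdef-g'(\uU)>0$, then $v$ has the same regularity and $\Norm{v(t)-\uU}_{W^{1,\infty}}\leq C\eps e^{-\kappa t}$.
\end{Proposition}

\begin{proof}
Let $X_t(z)\eqdef z+\int_0^tf'(G_s(v_0(z)))\,\dd s$, where $z=(z_1,z')\in\RR\times\RR^{N-1}$. This $\cC^1$ map is at bounded distance from the identity. We show below that $\det DX_t>0$. Then $X_t$ is a proper local diffeomorphism of $\RR^N$, hence a diffeomorphism, and $v(t,X_t(z))=G_t(v_0(z))$ defines the solution. We prove the estimates at $x=X_t(z)$, distinguishing two regions for $z$. We fix $R$ large, then $\eps_0$ small. On $\{|\xi|\leq R+1\}$ the function $Z\eqdef\uU^{-1}(v_0)$ satisfies $\Norm{Z-\xi}_{W^{1,\infty}}\leq C\eps$, and $v_0\neq a$ elsewhere. This gives the claim on $\Gamma$. We write $W$ for $W^\Gamma$.

\emph{Step 1: $|z_1|\geq R$.} For $w$ near an endstate $\uu_\infty$,
\[
|G_t(w)-\uu_\infty|+|G_t'(w)|+|G_t''(w)|\leq Ce^{-\kappa t}\,.
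\]
So $Q_t(w)\eqdef\int_0^tf''(G_s(w))G_s'(w)\,\dd s$ is bounded and Lipschitz there, uniformly in $t$. We have $DX_t={\rm Id}+Q_t(v_0)\otimes\nabla v_0$. Since $\nabla v_0(z)$ is small,
\[
\det DX_t=1+Q_t(v_0)\cdot\nabla v_0\geq\tfrac12\,,\qquad\nabla v(t,X_t)=\frac{G_t'(v_0)\nabla v_0}{1+Q_t(v_0)\cdot\nabla v_0}\,.
\]
The same formulas hold for the solution $\uU$ and its characteristic $X_t^0(z)$. Subtracting them we get $|X_t-X_t^0|\leq C\eps$ and
\[
|v(t,X_t)-\uU(X_t^0)|+|\nabla v(t,X_t)-\nabla\uU(X_t^0)|\leq C\eps e^{-\kappa t}\,.
\]
Moreover $|\uU'|+|\uU''|\leq Ce^{-\kappa t}$ within distance $1$ of $X_t^0$. With~\eqref{eq-WU}, this shows that $v-\uU$, $v-W$ and their gradients are $O(\eps e^{-\kappa t})$ at $x$. When $\uU$ is constant this step applies to all $z$ and proves the last assertion.

\emph{Step 2: $|z_1|\leq R$.} Let $\zeta_0=Z(z)$ and let $\zeta=\zeta(t)$ solve $\dot\zeta=b(\zeta)$ with initial value $\zeta_0$. Set
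\[
\beta\eqdef\frac{\pd\zeta}{\pd\zeta_0}=\exp\int_0^tb'(\zeta(s))\,\dd s\,,
\]
which equals $b(\zeta)/b(\zeta_0)$ if $\zeta_0\neq0$. We claim that
\begin{equation}\label{eq-beta}
|\zeta_0|\leq C\beta^{-1}\,,\qquad\beta^{-1}\leq C\,,\qquad|\uU'(\zeta)|\,\beta^{-1}\leq Ce^{-\kappa t}\,.
\end{equation}
The first two bounds hold because $|b|$ is comparable to $\min\{1,|\cdot|\}$, $|\zeta|\geq|\zeta_0|$ and $|\zeta_0|\leq R+1$. For the third, let $t_1\leq t$ be the time spent by $\zeta$ in $[-1,1]$. During that time $b'(\zeta)=\gamma+O(|\zeta|)$ and $\int|\zeta|\,\dd s\leq C$. Afterwards $|b(\zeta)|$ stays between two positive constants. Hence $\beta\geq ce^{\gamma t_1}$. On the other hand $|\uU'(\zeta)|=|F(\uU(\zeta))|\leq Ce^{-\kappa(t-t_1)}$, because after time $t_1$ the value $\uU(\zeta)$ relaxes to an endstate under $G$. This proves~\eqref{eq-beta}.

By~\eqref{eq-char}, $v(t,x)=\uU(\zeta)$ and $x=z+(\zeta-\zeta_0,P(\zeta)-P(\zeta_0))$. Let $p\eqdef\nabla Z(z)=(1,0)+O(\eps)$. Then $DX_t={\rm Id}+(\beta e(\zeta)-e(\zeta_0))\otimes p$, so that
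\[
\det DX_t=\beta\Delta\,,\qquad\nabla v(t,x)=\uU'(\zeta)\,\frac p\Delta\,,\qquad\Delta\eqdef e(\zeta)\cdot p+\frac{1-e(\zeta_0)\cdot p}{\beta}\,.
\]
We have $\Delta=e(\zeta)\cdot p+O(\eps/\beta)=1+O(\eps)$ and $\xi=\zeta+O(\eps)$. This gives $\det DX_t>0$ and the bound on $v-\uU$ in $W^{1,\infty}$.

The function $\xi-Z$ is $C\eps$-Lipschitz and equals $\Gamma(z')$ at $(\Gamma(z'),z')$. So $|z_1-\Gamma(z')|\leq2|\zeta_0|$ and $z_1-\zeta_0-\Gamma(z')=O(\eps|\zeta_0|)$. Consequently
\[
\xi-\zeta-\Gamma(y-P(\zeta))=z_1-\zeta_0-\Gamma(z'-P(\zeta_0))=O(\eps|\zeta_0|)\,.
\]
Hence $W(x)=\uU(\widehat\zeta)$ with $|\widehat\zeta-\zeta|\leq C\eps|\zeta_0|$, and $|v-W|\leq C\eps e^{-\kappa t}$ by~\eqref{eq-beta}.

Finally, let $\widehat z$ be the point of the graph of $\Gamma$ above $y-P(\widehat\zeta)$. Then $|\widehat z-z|\leq C|\zeta_0|$. The vector $\widehat p\eqdef\nabla Z(\widehat z)$ is normal to this graph, so~\eqref{eq-gradzeta} gives $\nabla W(x)=\uU'(\widehat\zeta)\,\widehat p/(e(\widehat\zeta)\cdot\widehat p)$. Therefore
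\[
|\nabla v-\nabla W|\leq C|\uU'(\zeta)|\big(\eps\beta^{-1}+\varpi(C\beta^{-1})\big)\,,
\]
where $\varpi$ is the modulus of continuity of $\nabla Z$. The last term is absent if $N=1$, since then $p/(e\cdot p)=1$. By~\eqref{eq-beta}, one of the two bounded quantities $|\uU'(\zeta)|$ and $\beta^{-1}$ is $O(e^{-\kappa t/2})$. So the right-hand side tends to $0$ uniformly in $z$.

The formulas above show that $\nabla v(t)$ is uniformly equicontinuous on bounded time intervals. For large times this follows from the convergence of $\nabla v$ to the uniformly continuous function $\nabla W$.
\end{proof}

\subsection{Convergence for large and rough data}

We say that $\Gamma$ \emph{separates} $u_0$ in a region if there is a non-decreasing function $m$, positive on $(0,\infty)$, such that almost everywhere in this region
\begin{equation}\label{eq-sep}
\sign(\uU')\,\sign(\xi-\Gamma(y))\,\big(u_0(x)-a\big)\geq m\big(|\xi-\Gamma(y)|\big)\,.
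\end{equation}
The separation is \emph{linear} if $m(\eta)\geq c\eta$ for small $\eta$, with $c>0$.

\begin{Theorem}\label{T.large}
Let $\cK$ be a compact interval that contains the range of $\uU$ and in which $g$ vanishes only at $a$ and $\uu_{\pm\infty}$. Let $\Gamma$ be Lipschitz, possibly unbounded, and assume that for some $c_0>0$, all $v\in\cK$ and almost all $y$,
\begin{equation}\label{eq-slope}
\sign(\uU')\,(v-a)\,\big(f'(v)-f'(a)\big)\cdot(1,-\nabla\Gamma(y))\geq c_0(v-a)^2\,.
\end{equation}
Let $u_0$ be measurable, with values in $\cK$, and separated by $\Gamma$ in $\RR^N$. Then the entropy solution satisfies
\[
\Norm{u(t)-W^\Gamma(t)}_{L^\infty(\RR^N)}\longrightarrow0\qquad\text{as }t\to\infty\,.
\]
If the separation is linear, the convergence is exponential, and $u-W^\Gamma=O(e^{-\gamma t})$ uniformly on $\{|\xi-\Gamma(y-\omega t)|\leq R\}$ for each $R$.
\end{Theorem}

When $\cK$ is the closure of the range of $\uU$, \eqref{eq-slope} is just the condition under which Lemma~\ref{L.curved} defines $W^\Gamma$.

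\begin{proof}
By the symmetry $(\xi,u)\mapsto(-\xi,-u)$ it suffices to bound $u$ from below. Recall that $f'(a)=0$ in our frame. The idea is to cut off a translate of $W^\Gamma$ on its left by a jump that recedes no faster than characteristics.

By~\eqref{eq-slope}, $f''(a)\cdot n\geq c_0$. So there is $\rho>0$ such that $v\mapsto f'(v)\cdot n(y)$ increases on $[a-\rho,a]$ for almost all $y$. Choose $c_1>0$ such that $c_1\,e(\zeta)\cdot n(y)\leq c_0\rho$ for all $\zeta$ and almost all $y$. Given a small $\eta>0$, let $\ell$ solve
\[
\dot\ell=-\min\{|b(\ell)|,c_1\}\,,\qquad\ell(0)=-c_2\eta\,,
\]
and set $\phi(t,y)\eqdef\eta+\ell(t)+\Gamma(y-P(\ell(t)))$. The constant $c_2>0$ is chosen so that $\phi(0,\cdot)\geq\Gamma+\eta/2$. Pick $a_\eta\eqdef a+\min\{m(\eta/2),\eta\}$, and define
\[
V\eqdef\begin{cases}G_t(\min\cK)&\text{if }\xi<\phi(t,y)\,,\\ \min\{W^{\Gamma+\eta},\,G_t(a_\eta)\}&\text{if }\xi>\phi(t,y)\,.\end{cases}
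\]
By~\eqref{eq-sep}, $V(0,\cdot)\leq u_0$. Both pieces are Lipschitz solutions. Their traces are $V_l\leq\uu_{-\infty}$ and $V_r=\uU(\ell)<a$, and they belong to $\cK$. Since $\pd_t\phi=\dot\ell\,e(\ell)\cdot n$, with $n=n(y-P(\ell))$, the function $H$ of Lemma~\ref{L.glue} satisfies
\[
H'(v)=f'(v)\cdot n+|\dot\ell|\,e(\ell)\cdot n\,.
\]
Let $v\in[V_l,V_r]$. If $v\leq a-\rho$, then $f'(v)\cdot n\leq-c_0\rho$. If $v>a-\rho$, then $f'(v)\cdot n\leq f'(V_r)\cdot n=-|b(\ell)|\,e(\ell)\cdot n$. In both cases $H'(v)\leq0$. Thus $V$ is a subsolution and $u\geq V$. Using Lemma~\ref{L.curved} we obtain
\begin{equation}\label{eq-lower}
W^\Gamma-u(t)\leq C\eta+\big(\uu_{+\infty}-G_t(a_\eta)\big)+\big(\uU(\ell(t))-G_t(\min\cK)\big)\,.
\end{equation}
The last two terms tend to $0$ as $t\to\infty$, and $\eta$ is arbitrary. This proves the convergence.

Assume that the separation is linear, so that $a_\eta-a$ is comparable to $\eta$. For each $R'$, one has $\ell(t)\leq-R'$ and $G_t(a_\eta)\geq\uU(R')$ as soon as $t\geq\gamma^{-1}\ln(1/\eta)+C(R')$. For $R'$ large in terms of $R$, this means that $V=W^{\Gamma+\eta}$ on $\{|\xi-\Gamma(y)|\leq R\}$. Choosing $\eta=Ce^{-\gamma t}$ gives the local rate. After time $\gamma^{-1}\ln(1/\eta)$ the last two terms in~\eqref{eq-lower} decay exponentially, with constants independent of $\eta$. Choosing $\eta=e^{-\gamma t/2}$ gives a global exponential rate.
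\end{proof}

\section{General stable waves}\label{S.general}

In this section (E) and (C) hold. Let $\kappa_j$ be the smallest of the numbers $g'(a_j)$ and $-g'(\uu_\infty)$ associated with the characteristic value and the endstates of $\uU_j$. For a jump $d$ between $I_j$ and $I_{j'}$ set
\[
\mu_d\eqdef-s_d'(d)\,,\qquad\theta_d\eqdef\min\{\mu_d,\kappa_j,\kappa_{j'}\}\,.
\]
As in the proof of~\cite[Theorem~5.7]{DR2}, we regard each non-constant $\uU_j$ as part of a continuous front. Indeed, slightly beyond a finite end of $\widetilde I_j$ neither $\fpar'(\uU_j)$ nor $g(\uU_j)$ vanishes. So we may alter $g$ outside a neighborhood of the closure of $\uU_j(\widetilde I_j)$ to create there an endstate with $g'=-\kappa_j$. Solutions of the altered equation that are uniformly close to $\uU_j$ solve~\eqref{eq-u} in $\Sigma_j$.

Consequently Proposition~\ref{P.front} applies to each piece, with rate $\kappa_j$, after extending $v_j-\uU_j$ from $\Sigma_j$ to $\RR^N$ by reflection. Likewise, Lemma~\ref{L.curved} associates with each small $\Gamma_j\in W^{1,\infty}(\RR^{N-1})$ a solution $W_j$ in $\Sigma_j$, equal to $a_j$ on $\{\xi=\xi_j+\Gamma_j(y-\omega_jt)\}$. For constant pieces we set $W_j=\uU_j$.

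\subsection{Shock surfaces}

By~\eqref{eq-H}, an interface between two pieces $V_l$ and $V_r$ satisfies the Rankine-Hugoniot condition if it is transported by the vector field $A=S(V_l,V_r)$. This field is a perturbation of $A^0\eqdef(s_d,s_d^\perp)(\xi)$.

\begin{Lemma}\label{L.shock}
Let $d\in D$ with $\mu\eqdef\mu_d>0$, let $K\eqdef\max\{1,4/\mu\}$ and $\lambda\in(0,1)$. The following holds for $\eps$ small enough. Let $A$ be a continuous vector field with $\Norm{A(t)-A^0}_{W^{1,\infty}}\leq\eps$ for all $t$, in a fixed neighborhood of $\{\xi=d\}$. Let $\cG\eqdef\{\phi\,;\,\Norm{\phi-d}_{W^{1,\infty}}\leq K\eps\}$.
\begin{enumerate}
\item The forward flow of $A$ maps graphs of elements of $\cG$ onto graphs of elements of $\cG$.
\item If $\phi,\widetilde\phi$ evolve in this way under two such fields $A,\widetilde A$, then for $t\geq s$
\[
\Norm{(\phi-\widetilde\phi)(t)}_{L^\infty}\leq e^{-\lambda\mu(t-s)}\Norm{(\phi-\widetilde\phi)(s)}_{L^\infty}+2\int_s^te^{-\lambda\mu(t-\tau)}\Norm{(A-\widetilde A)(\tau)}_{L^\infty}\dd\tau\,.
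\]
\item If $A$ is defined for all $t\in\RR$, there is exactly one evolution in $\cG$ defined for all $t\in\RR$.
\item Assume that $A$ is $\cC^1$ and that the $\nabla A(t)$ are uniformly equicontinuous. Then the $\nabla\phi(t)$ are uniformly equicontinuous, both for evolutions starting in $\cG\cap BUC^1$ and for the one of the third point.
\end{enumerate}
\end{Lemma}

\begin{proof}
In the strip $|\xi-d|\leq K\eps$ we have
\[
|\pd_\xi\Apar+\mu|\leq C\eps\,,\qquad|\nabla_yA|\leq\eps\,,\qquad|\pd_\xi A_\perp|\leq C\,,
\]
and $|\Apar|\leq\eps$ on $\{\xi=d\}$. Since $K\mu\geq4$, the strip is forward invariant. The difference $(\delta\xi,\delta y)$ of two trajectories in the strip satisfies
\[
\tfrac{\dd}{\dd t}\big(|\delta\xi|-K\eps|\delta y|\big)\leq-(\mu-C\eps)|\delta\xi|+(\eps+K\eps^2)|\delta y|\,.
\]
The right-hand side is negative when $|\delta\xi|=K\eps|\delta y|\neq0$. So the inequality $|\delta\xi|\leq K\eps|\delta y|$ is preserved, and the image of a graph in $\cG$ is a $K\eps$-Lipschitz graph over its projection. This projection is the range of a continuous map at bounded distance from the identity, hence is $\RR^{N-1}$ by Brouwer's theorem. This proves the first point.

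Let $(\Xi,Y)$ be a trajectory of $A$ on the graph of $\phi$, and $q(t)\eqdef\Xi(t)-\widetilde\phi(t,Y(t))$. At a given time compare it with the trajectory of $\widetilde A$ through $(\widetilde\phi(t,Y),Y)$, which stays on the graph of $\widetilde\phi$. Since $\widetilde\phi$ is $K\eps$-Lipschitz, the upper right derivative of $|q|$ is at most
\[
-(\mu-C\eps)|q|+\Norm{A-\widetilde A}_{L^\infty}+K\eps\big(C|q|+\Norm{A-\widetilde A}_{L^\infty}\big)\,.
\]
The second point follows. It implies that the evolutions starting from $\phi\equiv d$ at time $s$ converge as $s\to-\infty$, and that the limit is the only evolution in $\cG$ defined for all times.

In the last point, the graphs are $\cC^1$ and the claim is clear on bounded time intervals. Along trajectories the slope $p=\nabla\phi$ solves
\[
\dot p=\nabla_y\Apar+(\pd_\xi\Apar)\,p-(\pd_\xi A_\perp\cdot p)\,p-\sum_ip_i\nabla_yA_{\perp,i}\,.
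\]
Since $|p|\leq K\eps$, the slopes along two trajectories $x,\widetilde x$ satisfy $\frac{\dd}{\dd t}|p-\widetilde p|\leq-\frac\mu2|p-\widetilde p|+C\varpi(|x-\widetilde x|)$, where $\varpi$ is the modulus of continuity of $\nabla A$. Integrating over $[t-T,t]$ gives
\[
|\nabla\phi(t,y)-\nabla\phi(t,\widetilde y)|\leq2K\eps\,e^{-\mu T/2}+C\varpi\big(Ce^{CT}|y-\widetilde y|\big)
\]
whenever the evolution started before time $t-T$. This proves equicontinuity. By the Arzel\`a-Ascoli theorem the bound passes to the limit $s\to-\infty$.
\end{proof}

\begin{Definition}\label{D.W}
Assume \emph{\Jp} and that $\uU$ has a characteristic point. Let $\Gamma=(\Gamma_j)_j$, indexed by the non-constant pieces, be small in $W^{1,\infty}$ in the sense of some small gauge. For $d\in D$ let $\phi_d^\Gamma$ be given by the third point of Lemma~\ref{L.shock} for $A=S(W_l,W_r)$, where $W_l$, $W_r$ are the two adjacent $W_j$. We denote by $W^\Gamma$ the function made of the pieces $W_j$ separated by the graphs of the $\phi_d^\Gamma$.
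\end{Definition}

By Lemma~\ref{L.glue}, $W^\Gamma$ is an entropy solution defined for all $t\in\RR$. By Lemmas~\ref{L.curved} and~\ref{L.shock}, its pieces and its shocks are Lipschitz functions of $\Gamma$ in the sup norm. If all the $\omega_j$ are equal to some $\omega$, the fields $A$ are invariant under $(t,y)\mapsto(t+s,y+s\omega)$. By uniqueness, \emph{$W^\Gamma$ is then a traveling wave with velocity $(0,\omega)$}. This is the case if $N=1$, or if $\uU$ takes only one characteristic value, as stable waves of generic equations do.

\subsection{Piecewise smooth perturbations}\label{S.regular}

For a jump $d$ between $I_j$ and $I_{j'}$ we write $\eps_d\eqdef\max\{\eps_j,\eps_{j'}\}$.

\begin{Theorem}\label{T.regular}
Let $N\geq1$ and $\lambda\in(0,1)$. Assume \emph{(E)}, \emph{(C)}, \emph{\Jp} and that $\uU$ has a characteristic point. There are a gauge $\delta$ and constants $C_j$, $C_d$ such that the following holds for any gauge $\eps\leq\delta$ and any $u_0\in\cR_\eps$. The entropy solution is made of $BUC^1$ pieces $v_j(t)$ separated by $BUC^1$ graphs $\phi_d(t)$, and
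\[
\Norm{v_j(t)-\uU_j}_{W^{1,\infty}(\Sigma_j)}\leq C_j\eps_j\,,\qquad\Norm{\phi_d(t)-d}_{W^{1,\infty}}\leq C_d\eps_d\,.
\]
For each non-constant piece, $\{v_j(0)=a_j\}$ is the graph of $\xi_j+\Gamma_j$ with $\Norm{\Gamma_j}_{W^{1,\infty}}\leq C_j\eps_j$. The solution converges to the corresponding $W^\Gamma$:
\[
\Norm{(v_j-W_j)(t)}_{L^\infty(\Sigma_j)}\leq C_j\eps_je^{-\kappa_jt}\,,\qquad\Norm{(\phi_d-\phi_d^\Gamma)(t)}_{L^\infty}\leq C_d\eps_de^{-\lambda\theta_dt}\,.
\]
The gradients of these differences also tend to $0$ uniformly. When $N=1$, the first bound holds in $W^{1,\infty}$.
\end{Theorem}

\begin{proof}
Proposition~\ref{P.front} provides the $v_j$ and all the claims about them. Transport each $\phi_d(0)$ by $A=S(v_l,v_r)$, which is $C\eps_d$-close to $A^0$ in $W^{1,\infty}$. The first and last points of Lemma~\ref{L.shock} give the regularity of $\phi_d$ and the bound on $\phi_d-d$. By Lemma~\ref{L.glue}, the glued function is the entropy solution. Now apply the second point of Lemma~\ref{L.shock}, with $\widetilde A=S(W_l,W_r)$ and some $\lambda'\in(\lambda,1)$. Since $\Norm{(A-\widetilde A)(t)}_{L^\infty}\leq C\eps_de^{-\theta_dt}$, we get the bound on $\phi_d-\phi_d^\Gamma$. The gradient of this difference is uniformly equicontinuous, hence also tends to $0$ uniformly.
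\end{proof}

\begin{proof}[End of the proof of Theorem~\ref{T.classification}]
Constant states are covered by Proposition~\ref{P.front}. For Riemann shocks, whose stability is due to~\cite{DR1}, the field $S(v_l,v_r)$ differs from a constant tangential field by $O(\eps e^{-ct})$ in $W^{1,\infty}$. Its flow thus stays $O(\eps)$-close to a tangential translation in $W^{1,\infty}$, and the shock position converges if $N=1$. All other waves satisfying (E) and (C) have a characteristic point. So Theorem~\ref{T.regular} proves the third point.

It remains to treat $N=1$ under (J). The pieces $v_j$ are again given by Proposition~\ref{P.front}, and $\phi_d$ solves $\dot\phi_d=S(v_l,v_r)(t,\phi_d)$. Choose $x^-<d<x^+$, as close to $d$ as we wish, with $s_d(x^-)>0>s_d(x^+)$. For a small enough gauge, $S(v_l,v_r)$ has the same signs at $x^\pm$ for all times. So $\phi_d$ stays in $(x^-,x^+)$, and Lemma~\ref{L.glue} gives $\cR$-stability.

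Finally, $\dot\phi_d=s(\phi_d)+O(e^{-ct})$, where $s=S(W_l,W_r)$ is continuous and independent of time. Suppose that $\liminf\phi_d<\limsup\phi_d$. Each intermediate point is crossed in both directions at arbitrarily large times, hence is a zero of $s$. Then $\dot\phi_d=O(e^{-ct})$ on the intermediate interval, which forbids infinitely many crossings of it. So $\phi_d$ converges, and its limit is a zero of $s$. The limits of the pieces and of the shocks thus form a stationary solution.
\end{proof}

\subsection{Bounded perturbations}

Set $\Theta_j\eqdef\min\big(\{\kappa_j\}\cup\{\theta_d\,;\,d\in\pd I_j\}\big)$.

\begin{Theorem}\label{T.bounded}
Let $\lambda\in(0,1)$. Assume \emph{(E)}, \emph{(C)}, \emph{\Jp} and that $\uU$ has a characteristic point. There are gauges $r$ and $\delta$ such that the entropy solution $u$ issued from any $u_0\in\cB_\delta$ has the following properties.
\begin{enumerate}
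\item Let $N\geq1$. Assume that for each non-constant piece there is $\Gamma_j$, with $\Norm{\Gamma_j}_{W^{1,\infty}}\leq\delta_j$, such that $\xi_j+\Gamma_j$ separates $u_0$ in $\{|\xi-\xi_j|<r_j\}$, in the sense of~\eqref{eq-sep} with $\uU_j$ and $a_j$. Then $\dd_j(u(t),W^\Gamma(t))\to0$ for each $j$. If the separations are linear, then $\dd_j(u(t),W^\Gamma(t))=O(e^{-\lambda\Theta_jt})$.
\item Let $N=1$. With no further assumption, there is a stationary entropy solution $U_\infty$ such that $\dd_j(u(t),U_\infty)\to0$ for each $j$.
\end{enumerate}
\end{Theorem}

In the second point $U_\infty$ may be degenerate: each characteristic point of $\uU$ may be replaced by a compact set of them, with one small shock in each gap. The convergence is not claimed to be uniform in $j$.

\begin{proof}
We choose $r$ in Step~1, then a gauge $\eps$ small enough for all the steps. By Theorem~\ref{T.classification} we may then choose $\delta\leq\eps$ such that $u(t)\in\cB_\eps$ for all $t$. In Steps~1 to~3 we fix $j$, drop this index, and assume $\xi_j=0$ and $\uU_j'>0$.

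\emph{Step 1: localization.} Choose $\rho>0$ such that $\fpar''>0$ and $g'>0$ on $\cK\eqdef[a-2\rho,a+2\rho]$. Alter $g$ outside $[a-\rho,a+\rho]$ so that it vanishes in $\cK$ only at $a$ and at the endpoints, with negative derivative at the latter. The altered equation has a front as in Section~\ref{S.fronts}, which coincides with $\uU$ near $0$. Choose $r$ such that $[-2r,2r]\subset I_j$ and $|\uU-a|\leq\rho/2$ on this interval. For small $\eps$,
\[
|u-a|\leq\rho\quad\text{for }|\xi|<r\,,\qquad\qquad\pm(u-a)>0\quad\text{for }r/2<\pm\xi<r\,.
\]
Let $\widetilde u$ solve the altered equation, with datum $u_0$ for $|\xi|<r$ and $a\pm\rho$ for $\pm\xi>r$. It takes values in $\cK$. By Lemma~\ref{L.glue}, the function equal to $a-2\rho$ for $\xi<r/2$ and to $a$ for $\xi>r/2$ is a subsolution. With the symmetric argument, we get
\begin{equation}\label{eq-outflow}
\pm(\widetilde u-a)\geq0\qquad\text{for }\pm\xi>r/2\,.
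\end{equation}
Lemma~\ref{L.comparison}, applied twice on $(-r,r)$, now shows that $u=\widetilde u$ for $|\xi|<r$.

\emph{Step 2: separated data.} In the first case of the theorem, $\Gamma_j$ separates $\widetilde u(0)$ in $\RR^N$, and~\eqref{eq-slope} holds because $\nabla\Gamma_j$ is small. By Theorem~\ref{T.large}, $u-W_j\to0$ uniformly for $|\xi|<r$. If the separation is linear, the rate is $e^{-g'(a)t}$.

\emph{Step 3: arbitrary data when $N=1$.} The flux is uniformly convex on $\cK$. So $\widetilde u(t)$ has locally bounded variation for $t>0$, by Oleinik's estimate, and we may use the following fact from~\cite{Dafermos77}, see also~\cite[Section~11.9]{Dafermos}. For $t>1$ and $\xi\in\RR$, let $(\chi,w)$ solve $\dot\chi=f'(w)$, $\dot w=g(w)$ on $[1,t]$, with the altered $g$ and with $\chi(t)=\xi$, $w(t)=\widetilde u(t,\xi^-)$. Then $\widetilde u(s,\chi(s)^\pm)=w(s)$ for $1<s<t$.

Set $z(t,\xi)\eqdef\chi(1)$. Two of these curves that meet at a time $s\in(1,t)$ coincide, so $z(t,\cdot)$ is non-decreasing. By~\eqref{eq-outflow}, and because $w-a$ keeps its sign, a curve ending in $(-r,r)$ stays there on $[1,t]$. Hence the closures of the sets $z(t,(-r,r))$ decrease with $t$ to a non-empty compact set $\Lambda$. For $|\xi|<r$ we have $|w(t)-a|\leq\rho$, hence $w(1)-a=O(e^{-g'(a)t})$. By~\eqref{eq-char}, uniformly for $|\xi|<r$,
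\begin{equation}\label{eq-feet}
u(t,\xi^-)=\uU(\xi-z(t,\xi))+o(1)\,,\qquad\dist(z(t,\xi),\Lambda)=o(1)\,.
\end{equation}

Let $p\in\Lambda$. There are curves $(\chi_n,w_n)$ ending in $(-r,r)$ at times $t_n\to\infty$ such that $\chi_n(1)\to p$. They converge to $(p,a)$ locally uniformly in time. This has three consequences. First, $|p|\leq C\eps$. Second, $z(t,\xi)\leq p$ for $\xi<p$, and $z(t,\xi)\geq p$ for $\xi>p$. Third, at least one of $u(t,p^\pm)$ equals $a$. The Rankine-Hugoniot condition across $\{\xi=p\}$ then gives $f(u(t,p^\pm))=f(a)$ for almost every $t$.

By~\eqref{eq-feet}, $u(t)$ converges uniformly to $\uU(\cdot-\max\Lambda)$ on $(\max\Lambda,r)$, and to $\uU(\cdot-\min\Lambda)$ on $(-r,\min\Lambda)$. Now let $(p,q)$ be a bounded component of $\RR\setminus\Lambda$. On it $z$ takes values in $[p,q]$ and is non-decreasing. So there is $\phi(t)\in[p,q]$ such that
\[
u(t)=\uU(\cdot-p)+o(1)\ \text{ on }(p,\phi(t))\,,\qquad u(t)=\uU(\cdot-q)+o(1)\ \text{ on }(\phi(t),q)\,.
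\]
For a function $h$ set $M_h(\phi)\eqdef\int_p^\phi h(\uU(\xi-p))\,\dd\xi+\int_\phi^qh(\uU(\xi-q))\,\dd\xi$. Both $M_{\rm Id}$ and $M_g$ are strictly increasing on $[p,q]$, and $M_g(p)<0<M_g(q)$. Let $\phi_\star$ be the zero of $M_g$. Since the fluxes at $p$ and $q$ are equal, the mass $M(t)\eqdef\int_p^qu(t)$ satisfies
\[
M=M_{\rm Id}(\phi)+o(1)\,,\qquad\dot M=M_g(\phi)+o(1)\,.
\]
Given $\eta>0$, if $|M-M_{\rm Id}(\phi_\star)|\geq\eta$ at some large enough time, this quantity grows at least linearly from then on. This is impossible since $M$ is bounded. Hence $\phi(t)\to\phi_\star$.

Define $U_\infty$ on $(-r,r)$ as the limit just found on each component of the complement of $\Lambda$, and as $a$ on $\Lambda$. Note that $u(t)=a$ almost everywhere on $\Lambda$. For each $\eta>0$ only finitely many gaps are longer than $\eta$. On the other ones, $U_\infty-a$ and $u(t)-a$ are $O(\eta)+o(1)$. So $u(t)$ converges to $U_\infty$ on $(-r,r)$ in the sense of $\dd_j$.

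\emph{Step 4: propagation.} Let $Q$ be a component of the complement in $\RR$ of the set of characteristic points. It contains at most one jump. At each finite end $\xi_j$ of $Q$, Step~2 or Step~3 provides some $\Gamma_j=O(\eps_j)$ for which $u-W_j\to0$ uniformly in the strip
\[
T_j\eqdef\{\xi\in Q\,;\,r_j/2<|\xi-\xi_j|<r_j\}\,.
\]
In Step~3 this is the constant $\max\Lambda$ or $\min\Lambda$, according to the side. These $\Gamma_j$ determine on $Q$ a solution $W$ as in Definition~\ref{D.W}. Let $\epsilon$ be the largest $\eps_j$ among the components meeting $Q$. Let $E(t)\leq C\epsilon$ be the sup norm of $(u-W)(t)$ on the strips. Let $\theta=\lambda\theta_d$ if $Q$ contains a jump $d$, and $\theta=\lambda\kappa_j$ otherwise. Set
\[
\sigma(t)\eqdef C_0\epsilon\,e^{-\theta t}+\sup_{s\geq0}e^{-\theta|t-s|}E(s)\,.
\]
Then $E\leq\sigma\leq C\epsilon$, $|\dot\sigma|\leq\theta\sigma$ and $\sigma\to0$. Moreover $\sigma=O(e^{-\theta t})$ if the separations are linear.

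We build a supersolution on $Q'\eqdef Q\setminus\bigcup_j[\xi_j-r_j/2,\xi_j+r_j/2]$. Its pieces are $V_j=W_j+\sigma(t)\,k_j(\xi)$, with $k_j\geq1$ bounded and Lipschitz. If $\uU_j$ is constant, $k_j=1$ gives a supersolution because $\theta<\kappa_j$. Otherwise assume, by symmetry, that $Q$ lies on the right of $\xi_j$. Then $\fpar'(V_j)\geq c>0$ on $Q'\cap\widetilde I_j$, and
\[
\pd_tV_j+\Div f(V_j)-g(V_j)\geq\sigma\Big(k_j'\,\fpar'(V_j)-k_j\big(\theta+C|\nabla W_j|+\max_{[W_j,V_j]}g'\big)\Big)\,.
\]
The factor of $k_j$ is bounded. If $I_j$ extends to $+\infty$, this factor is negative for $\xi\geq\xi_j+R$ with $R$ large, by~\eqref{eq-WU} and since $\theta<\kappa_j$. Hence $k_j=\exp(K_0\min\{\xi-\xi_j,R\})$ is suitable for $R$ and $K_0$ large. These constants do not depend on $\epsilon$, which is taken small afterwards.

If $Q$ contains a jump $d$, let $\phi$ be the shock of $W$ and $\varsigma=\sign[\uU]_d$. Glue the two $V_j$ along $\phi^+\eqdef\phi-\varsigma L\sigma(t)$. Use the Rankine-Hugoniot condition for $\phi$, the bound $|\nabla\phi|\leq C\epsilon$ and the bounds on $A$ from the proof of Lemma~\ref{L.shock}. They give, on the graph of $\phi^+$,
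\[
\varsigma\big(\Spar(V_l,V_r)-S_\perp(V_l,V_r)\cdot\nabla\phi^+-\pd_t\phi^+\big)\geq L\dot\sigma+L\sigma\,(\mu_d-CL\epsilon)-C\sigma\,,
\]
with $C$ independent of $L\geq1$. Since $\theta<\mu_d$, the right-hand side is non-negative for $L$ large and $\epsilon$ small. By~\eqref{eq-H} and Lemma~\ref{L.glue}, the glued function $V$ is a supersolution.

Both $u_0$ and $W(0)$ are within $C\epsilon$ of $\uU$ in the sense of the $\dd_j$. So $u_0\leq V(0)$ on $Q'$ if $C_0$ is large. Also $u\leq V$ on the strips $T_j$, since $E\leq\sigma$. By Lemma~\ref{L.comparison}, $u\leq V$ on $Q'$. A lower bound is obtained in the same way, with $W_j-\sigma k_j$ and $\phi+\varsigma L\sigma$. Therefore $u(t)$ is within $C\sigma(t)$ of $W(t)$ on $Q'$ in the sense of the $\dd_j$.

With Step~2 this proves the first point. When $N=1$, the limits obtained in Steps~3 and~4 are stationary and agree on the strips, so they define $U_\infty$ on $\RR$. It is an entropy solution, being the limit in $L^1_{\rm loc}$ of time translates of $u$.
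\end{proof}

\subsection{Solutions that approach no traveling wave}

We finally show that two restrictions made above are necessary. We say that $u$ \emph{approaches a traveling wave} if there are $V\in L^\infty(\RR^N)$ and $\mathbf c\in\RR^N$ such that $u(t,\cdot)-V(\cdot-t\mathbf c)\to0$ in $L^1$ on unit balls, uniformly when the centers vary in any slab $\{|\xi|\leq R\}$. In that case, for each $s>0$ and in the same sense,
\begin{equation}\label{eq-steady}
u(t+s,\cdot+s\mathbf c)-u(t,\cdot)\longrightarrow0\,.
\end{equation}

\begin{Proposition}\label{P.no}
Let $N\geq2$. Assume \emph{(E)}, \emph{(C)}, \emph{\Jp} and that $\uU$ has a characteristic point.
\begin{enumerate}
\item Assume that $\omega_j\neq\omega_{j'}$. If $\Gamma_j$ and $\Gamma_{j'}$ are non-zero and compactly supported, the solution in Theorem~\ref{T.regular} approaches no traveling wave.
\item In all cases there are data, arbitrarily close to $\uU$ in $L^\infty$, such that the solution approaches no traveling wave. They may be chosen so that $u_0-a_j$ and $\uU-a_j$ have the same sign near each $\xi_j$.
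\end{enumerate}
\end{Proposition}

The first point applies to the periodic waves of Remark~\ref{R.example} with $\fperp(u)=u^2$.

\begin{proof}
Both kinds of solutions stay close to $\uU$, which is strictly monotonic near $\xi_j$. So~\eqref{eq-steady} forces $\mathbf c=(0,c_\perp)$.

In the first case, \eqref{eq-steady} must hold for $W_j$ near $\{\xi=\xi_j\}$. As $W_j$ is a traveling wave with velocity $(0,\omega_j)$, the size of this difference does not depend on $t$, hence is zero. So $\Gamma_j$ is invariant under translation by $s(c_\perp-\omega_j)$, which forces $c_\perp=\omega_j$. Likewise $c_\perp=\omega_{j'}$, a contradiction.

For the second point, normalize $\xi_j=0$ and $\uU_j'>0$, and take $r$ as in Step~1 above. Fix a small $\eta\in(0,r/4)$ and a sequence $\alpha_n\in(a_j,\uU(r/4))$ decreasing to $a_j$. The functions
\[
w_n(t,\xi)\eqdef\min\big\{\uU(\xi),\ \max\{\uU(\xi-\eta),\,G_t(\alpha_n)\}\big\}
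\]
are Lipschitz solutions on $(-r,r)$. They are within $C\eta$ of $\uU$, and $w_n-a_j$ has the sign of $\xi$. Let $u_n$ be the one-dimensional solution with datum $w_n(0,\cdot)$ on $(-r,r)$ and $\uU$ elsewhere. By $\cB$-stability and Lemma~\ref{L.comparison}, $u_n=w_n$ on $(-r,r)$.

Define $t_n\to\infty$ and $T$ by $G_{t_n}(\alpha_n)=\uU(r/4)$ and $G_T(\uU(r/4))=\uU(r)$. On $(r/2,r)$ we have $u_n(t_n)=\uU(\cdot-\eta)$ and $u_n(t_n+T)=\uU$. Choose disjoint balls $B_n\subset\RR^{N-1}$ of radii $\Norm{f'}_{L^\infty}(t_n+T)+n$. Let $u_0=u_n(0,\xi)$ for $y\in B_n$, and $u_0=\uU(\xi)$ elsewhere. By finite speed of propagation, $u=u_n$ up to time $t_n+T$ when $y$ is within distance $n$ of the center of $B_n$. Hence~\eqref{eq-steady} fails for $s=T$, whatever $c_\perp$ is.
\end{proof}

\end{document}
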